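\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lopt}{\lambda_{\rm opt}}

\begin{document}

\title{\Large\bf Refined staffing with admission control and retrials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Square-root staffing estimates how much load a large service system can accept without missing its service target. For a Markovian system with $s$ servers and admission control, with or without retrials, Janssen and van Leeuwaarden found a correction that brings the error of this estimate down to $O(s^{-1/2})$. We give a short, self-contained proof. After denominators are cleared, the staffing equation has a slope bounded away from zero, and the refined load satisfies it up to $O(s^{-1/2})$. Both facts are read off from one elementary integral. The proof needs no monotonicity assumption on the rejection probability.

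\vspace{1.5mm}
\noindent{\bf Keywords}: Erlang B formula, QED regime, refined staffing, admission control, retrials, optimality gap

\vspace{1.5mm}
\noindent{\bf AMS Subject Classification}: 60K25, 90B22, 41A60.
\end{abstract}

\section{Introduction}

The operator of a many-server system wants to keep the servers busy while delaying or rejecting few customers. The two aims are compatible in the Quality-and-Efficiency-Driven (QED) regime of Halfin and Whitt \cite{hw}, where $s$ servers face a load $\lambda=s-\gamma\sqrt s$, with $\gamma$ fixed and $s$ large. This paper concerns the system studied by Janssen and van Leeuwaarden \cite{jl}. Arrivals are admitted with a probability that depends on the queue they find, and those turned away may try again later.

\medskip
\noindent{\bf Square-root staffing.}
Let $D(s,\lambda)$ be the delay probability or the rejection probability. Both are of order $s^{-1/2}$ in the QED regime, so one asks for the load $\lopt$ at which $\sqrt s\,D(s,\lambda)$ reaches a given level $\eps$. Asymptotic dimensioning \cite{bmr} replaces $\sqrt s\,D$ by its QED limit, solves for $\gamma=\gamma_*$, and prescribes the load $s-\gamma_*\sqrt s$.

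\medskip
\noindent{\bf Refined staffing.}
The main result of \cite{jl}, Theorems 7 and 8 there, provides an explicit constant $r_\bullet$ such that
\begin{equation}\label{gap}
\lopt=s-\gamma_*\sqrt s+r_\bullet+O(s^{-1/2}),
\end{equation}
both without and with retrials. Related refinements are known for the Erlang B, C and A models \cite{lt,jlz,zlz}.

The proof in \cite{jl} starts from Jagerman's expansion of the Erlang B formula \cite[Theorem 14]{jag} and turns it into expansions of the two probabilities, uniform for bounded $\gamma$. These are inverted in three passes, which give convergence of the solution, then a rate, then the correction. The first pass uses monotonicity of $D$ in the load. For the delay probability this is derived from results of \cite{ajl}. For the rejection probability it can fail, and is assumed. Further results of \cite{ajl} are used to show that the retrial rate is well defined. Later work treats policies that scale with $s$. The expansions in \cite{jls} again rest on Jagerman's, and the general optimality gaps in \cite{sbjl} take such expansions as their input.

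\medskip
\noindent{\bf Overview of the paper.}
We prove \eqref{gap} by elementary calculus, without appeal to any of these results. The simplifications are as follows.
\begin{itemize}
\item[(i)] The probabilities are never expanded. We clear denominators to obtain an equation $G_s(\lambda)=0$ that is linear in the reciprocal Erlang B formula, and we evaluate $G_s$ only at the refined load. One calculation covers delay and rejection.
\item[(ii)] The policy contributes only $O(s^{-1/2})$ to the slope of $G_s$, while the Erlang B term contributes minus the integral of a positive function. The resulting bound $G_s'\le-c$ gives existence, uniqueness and the optimality gap at once. It replaces both the monotonicity theory and the three passes.
\item[(iii)] Balancing arrivals against departures excludes very large loads. It also shows, by a termwise comparison, that the retrial rate is unique.
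\end{itemize}
Two hypotheses of \cite{jl} become unnecessary: monotonicity of the rejection probability, and divergence of the normalizing series at the stability boundary. We also correct a misprint in the constant for the delay probability.

The tools are old. Our integral is a variant of the classical one for the Erlang B formula, see \cite{jag}, and Lemma~\ref{lem:B}(i) is a pointwise two-term form of Jagerman's expansion, proved here directly. Dividing a residual by a slope is a standard device, applied to optimality gaps in \cite{sbjl}. Uniqueness of the retrial rate goes back to \cite{cohen,fa}, and the reduction of the problem with retrials to the one without is that of \cite[Section 4]{jl}, written in unscaled variables. What we add is their arrangement into a shorter proof.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:qed} states the two estimates we need, and Section~\ref{sec:dim} states the dimensioning theorems. The proofs follow in Sections~\ref{sec:prooflem} and~\ref{sec:proofthm}. The appendix treats the retrial rate and matches our constants with those of \cite{jl}.

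\section{Model description}\label{sec:model}

We use the model of \cite{fa,jl}. There are $s$ servers, arrivals are Poisson with rate $\lambda>0$, and service times are exponential with mean one. An arrival that sees $k$ customers is admitted with probability $p_k$, where $p_k=1$ for $k<s$. As in \cite{jl}, the policy is held fixed as $s$ grows, that is, $p_{s+n}$ depends only on $n\ge0$. Put
\[
F(x)=\sum_{n=0}^\infty p_s\cdots p_{s+n}\,x^{n+1}.
\]
Our only assumption is that the radius of convergence $1/P$ of this series exceeds one:
\begin{equation}\label{cond}
P=\limsup_{n\to\infty}\,(p_s\cdots p_{s+n})^{1/(n+1)}<1 .
\end{equation}
(In \cite{jl} it is also required that $F(x)\to\infty$ as $x\uparrow1/P$.) We call a load $\lambda>0$ \emph{stable} if $F(\lambda/s)<\infty$. The stationary distribution of the number of customers then exists and is determined by
\begin{equation}\label{balance}
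\lambda p_k\pi_k=\min(k+1,s)\,\pi_{k+1},\qquad k\ge0 .
\end{equation}
With $x=\lambda/s$, these equations give
\[
\sum_{k\le s}\frac{\pi_k}{\pi_s}=\sum_{j=0}^s\frac{s!}{(s-j)!\,\lambda^j}=:B^{-1}(s,\lambda),\qquad
\sum_{k>s}\frac{\pi_k}{\pi_s}=F(x),\qquad
\sum_{k\ge s}\frac{p_k\pi_k}{\pi_s}=\frac{F(x)}{x}.
\]
Here $B^{-1}$ is the reciprocal of the Erlang B formula. The delay probability $D_F=\sum_{k\ge s}\pi_k$ and the rejection probability $D_F^R=\sum_{k\ge s}(1-p_k)\pi_k$ therefore have the common form
\begin{equation}\label{D}
D(s,\lambda)=\frac{N(\lambda/s)}{B^{-1}(s,\lambda)+F(\lambda/s)},\qquad
N(x)=\begin{cases}1+F(x), & D=D_F,\\ 1+(1-1/x)F(x), & D=D_F^R.\end{cases}
\end{equation}
In both cases $N(1)\ge1$ and, because $F(0)=0$, the function $N$ is a power series that converges for $|x|<1/P$. Summing \eqref{balance} over $k$ gives the carried traffic
\begin{equation}\label{flow}
\lambda\bigl(1-D_F^R(s,\lambda)\bigr)=\sum_{k\ge0}\min(k,s)\,\pi_k<s .
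\end{equation}

Retrials are modeled as an extra Poisson stream whose rate $\Omega$ equals the rate of rejections. This means that $\lambda+\Omega$ is stable and satisfies the generalized Cohen equation
\begin{equation}\label{cohen}
\Omega=(\lambda+\Omega)\,D_F^R(s,\lambda+\Omega).
\end{equation}

\begin{lem}[Uniqueness of the retrial rate]\label{lem:cohen}
For each $s\ge1$ and $\lambda>0$, equation \eqref{cohen} has at most one solution $\Omega$.
\end{lem}

The few lines of proof are in Appendix~\ref{app}. The solution that we need will be exhibited explicitly.

\section{QED estimates}\label{sec:qed}

Write $\Phi$ and $\phi$ for the standard normal distribution function and density, and let
\begin{equation}\label{M}
M(\gamma)=\frac{\Phi(\gamma)}{\phi(\gamma)}=\int_0^\infty e^{\gamma u-u^2/2}\,du,\qquad\gamma\in\mathbb R .
\end{equation}
Each derivative in $\gamma$ inserts a factor $u$ in the integrand. In particular $M'>0$, and $M$ increases from $0$ to $\infty$. Differentiating the quotient instead gives
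\begin{equation}\label{Mder}
M'=1+\gamma M,\qquad M''=M+\gamma M',\qquad M'''=(3+\gamma^2)M'-1 .
\end{equation}

\begin{lem}[Value and slope]\label{lem:B}
{\rm(i)} For fixed $\gamma,r\in\mathbb R$, as $s\to\infty$,
\[
B^{-1}(s,s-\gamma\sqrt s+r)=\sqrt s\,M(\gamma)+\Bigl(\frac{\gamma^2}{3}-r\Bigr)M'(\gamma)+\frac23+O(s^{-1/2}).
\]
{\rm(ii)} For all $a>0$, $s\ge1$ and $0<\lambda\le s+a\sqrt s$,
\[
\frac{\partial}{\partial\lambda}B^{-1}(s,\lambda)\le-M'(-a-1).
\]
\end{lem}

We prove Lemma~\ref{lem:B} in Section~\ref{sec:prooflem}.

\section{Dimensioning problems}\label{sec:dim}

Fix $\eps>0$. From here on, $O$-constants may depend on $\eps$ and on the policy. We begin with the system without retrials.

\medskip
\noindent{\bf Problem 1.} With $D=D_F$ or $D=D_F^R$, determine a stable load $\lambda$ for which $\sqrt s\,D(s,\lambda)=\eps$.
\medskip

Let $\gamma_*$ be the unique solution of $M(\gamma_*)=N(1)/\eps$. By \eqref{Mder},
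\begin{equation}\label{pos}
\eps+\gamma_*N(1)=\eps M'(\gamma_*)>0,
\end{equation}
so we may define
\begin{equation}\label{r}
r_\bullet=\frac{\gamma_*^2}{3}+\frac{\eps\bigl(\frac23+F(1)\bigr)+\gamma_*N'(1)}{\eps+\gamma_*N(1)} .
\end{equation}

\begin{thm}[Refined staffing without retrials]\label{thm:1}
Assume \eqref{cond}. For all sufficiently large $s$, Problem~1 has exactly one solution $\lopt$, and
\[
\lopt=s-\gamma_*\sqrt s+r_\bullet+O(s^{-1/2}).
\]
\end{thm}

For the delay probability, $N(1)=1+F(1)$ and $N'(1)=F'(1)$. For the rejection probability, $N(1)=1$ and $N'(1)=F(1)$, so that \eqref{r} becomes
\begin{equation}\label{rR}
r_\bullet=\frac{\gamma_*^2}{3}+\frac{2\eps}{3(\gamma_*+\eps)}+F(1).
\end{equation}
In this case the policy adds $F(1)+O(s^{-1/2})$ to the load that the pure loss system can accept. We turn to the system with retrials.

\medskip
\noindent{\bf Problem 2.} Determine $\lambda>0$ for which \eqref{cohen} has a solution $\Omega$ and $\sqrt s\,D_F^R(s,\lambda+\Omega)=\eps$.

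\begin{thm}[Refined staffing with retrials]\label{thm:2}
Assume \eqref{cond}, and let $\lopt$, $\gamma_*$ and $r_\bullet$ be those for $D=D_F^R$. For all sufficiently large $s$, Problem~2 has exactly one solution, namely
\[
\bar\lambda_{\rm opt}=\Bigl(1-\frac{\eps}{\sqrt s}\Bigr)\lopt
=s-(\gamma_*+\eps)\sqrt s+r_\bullet+\eps\gamma_*+O(s^{-1/2}).
\]
\end{thm}

In the coordinate $\gamma=(s-\lambda)/\sqrt s$, the solutions of Problems 1 and 2 are
\begin{equation}\label{gammas}
\gamma_*-\frac{r_\bullet}{\sqrt s}+O(s^{-1})
\qquad\text{and}\qquad
\gamma_*+\eps-\frac{r_\bullet+\eps\gamma_*}{\sqrt s}+O(s^{-1}).
\end{equation}
These are Theorems 7 and 8 of \cite{jl}; the constants are compared in Appendix~\ref{app}.

As an illustration, take the rejection target $\eps=0.1$, for which $\gamma_*\approx1.6912$, and let $p_k=p$ for $k\ge s$, so that $F(1)=p/(1-p)$. For $p=0.1$ and $p=0.5$, formula \eqref{rR} gives $r_\bullet\approx1.102$ and $1.991$, and $r_\bullet+\eps\gamma_*\approx1.271$ and $2.160$. These values agree with the last rows of \cite[Tables 1--4]{jl}.

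\section{Proof of Lemma \ref{lem:B}}\label{sec:prooflem}

The binomial theorem and $\int_0^\infty y^je^{-\lambda y}\,dy=j!/\lambda^{j+1}$ give
\[
B^{-1}(s,\lambda)=1+s\int_0^\infty e^{-\lambda y}(1+y)^{s-1}\,dy .
\]
Put $t=s^{-1/2}$, $\lambda=s-\gamma\sqrt s$ and $y=tu$. The integrand becomes $e^{\gamma u-\psi}$ with $\psi=u/t-(t^{-2}-1)\ln(1+tu)$. This function vanishes at $u=0$ and has $u$-derivative $(u+t)/(1+tu)$. Hence
\begin{equation}\label{int}
B^{-1}(s,s-\gamma\sqrt s)=1+\sqrt s\int_0^\infty e^{\gamma u-\psi(t,u)}\,du,\qquad
\psi(t,u)=\int_0^u\frac{v+t}{1+tv}\,dv .
\end{equation}
The last formula defines $\psi$ smoothly for all $t\ge0$, with $\psi(0,u)=u^2/2$.

\medskip
(i) Adding $r$ to the load replaces $\gamma$ by $\gamma-rt$, so the exponent in \eqref{int} becomes $E(t,u)=(\gamma-rt)u-\psi(t,u)$. We apply Taylor's formula in $t$ to $e^{E}$. The derivatives
\[
\partial_tE=-ru+\int_0^u\frac{v^2-1}{(1+tv)^2}\,dv,\qquad
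\partial_t^2E=-2\int_0^u\frac{v(v^2-1)}{(1+tv)^3}\,dv
\]
are bounded by polynomials in $u$, uniformly in $t\ge0$. Let $b=|\gamma|+|r|+1$ and $0\le t\le1/(2b)$. For $v\ge2b$ we have $1+tv\le v/b$, so the integrand defining $\psi$, which is nonnegative, is at least $b$ there. Thus $\psi\ge b(u-2b)$ and $E\le2b^2-u$ for all $u\ge0$. It follows that $|\partial_t^2e^{E}|\le C(1+u)^6e^{-u}$, with $C$ depending only on $\gamma$ and $r$. This bound is integrable, and so
\begin{align*}
\int_0^\infty e^{E(t,u)}\,du
&=\int_0^\infty e^{\gamma u-u^2/2}\Bigl(1+t\bigl(\tfrac13u^3-u-ru\bigr)\Bigr)du+O(t^2)\\
&=M+t\bigl(\tfrac13M'''-M'-rM'\bigr)+O(t^2).
\end{align*}
By \eqref{Mder}, $\frac13M'''-M'=\frac13\gamma^2M'-\frac13$. Multiplying by $\sqrt s$ and adding $1$ proves (i).

\medskip
(ii) Here $\gamma\ge-a$, and $\psi(t,u)\le u^2/2+u$ because $t\le1$. Since $d\gamma/d\lambda=-1/\sqrt s$, differentiating \eqref{int} gives
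\[
-\frac{\partial}{\partial\lambda}B^{-1}(s,\lambda)=\int_0^\infty u\,e^{\gamma u-\psi(t,u)}\,du
\ge\int_0^\infty u\,e^{-(a+1)u-u^2/2}\,du=M'(-a-1).
\]
This proves (ii). \qed

\section{Proof of the dimensioning theorems}\label{sec:proofthm}

\subsection{Proof of Theorem \ref{thm:1}}

Throughout, $s$ is sufficiently large. By \eqref{flow}, a stable load $\lambda>s+2\eps\sqrt s$ has
\[
D\ge D_F^R>1-\frac s\lambda>\frac{2\eps}{\sqrt s+2\eps}\ge\frac{\eps}{\sqrt s}.
\]
So every solution lies in $I_s=(0,s+2\eps\sqrt s\,]$. Fix $x_1\in(1,1/P)$. All $\lambda\in I_s$ satisfy $\lambda/s\le x_1$ and are therefore stable. By \eqref{D}, the solutions of Problem~1 are exactly the zeros in $I_s$ of
\[
G_s(\lambda)=B^{-1}(s,\lambda)+F(\lambda/s)-\frac{\sqrt s}{\eps}\,N(\lambda/s).
\]

\emph{The slope.} Since $F'$ and $N'$ are bounded on $[0,x_1]$, the last two terms of $G_s$ have derivative $O(s^{-1/2})$, uniformly on $I_s$. Lemma~\ref{lem:B}(ii) then gives
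\begin{equation}\label{slope}
G_s'\le-c\quad\text{on }I_s,\qquad c=\tfrac12M'(-2\eps-1)>0 .
\end{equation}

\emph{The residual.} Let $\lambda_\bullet=s-\gamma_*\sqrt s+r_\bullet$, so that $\lambda_\bullet/s=1-\gamma_*/\sqrt s+O(s^{-1})$. Lemma~\ref{lem:B}(i) and Taylor's formula for $F$ and $N$ at $1$ give
\[
G_s(\lambda_\bullet)=\sqrt s\,\Bigl[M(\gamma_*)-\frac{N(1)}{\eps}\Bigr]
+\Bigl[\Bigl(\frac{\gamma_*^2}{3}-r_\bullet\Bigr)M'(\gamma_*)+\frac23+F(1)+\frac{\gamma_*N'(1)}{\eps}\Bigr]+O(s^{-1/2}).
\]
The first bracket vanishes by the choice of $\gamma_*$, and the second by \eqref{pos} and \eqref{r}. Hence $d_s=|G_s(\lambda_\bullet)|/c$ is $O(s^{-1/2})$.

From \eqref{pos} and $N(1)\ge1$ we have $\gamma_*>-\eps$, so both points $\lambda_\bullet\pm d_s$ lie in $I_s$. By \eqref{slope}, $G_s$ is strictly decreasing on $I_s$ and $G_s(\lambda_\bullet-d_s)\ge0\ge G_s(\lambda_\bullet+d_s)$. It therefore has exactly one zero $\lopt$ in $I_s$, and $|\lopt-\lambda_\bullet|\le d_s$. \qed

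\subsection{Proof of Theorem \ref{thm:2}}

By Theorem~\ref{thm:1}, for large $s$ the target $\sqrt s\,D_F^R(s,\lambda+\Omega)=\eps$ holds if and only if $\lambda+\Omega=\lopt$. Given this, \eqref{cohen} says that $\Omega=\eps\lopt/\sqrt s$. The two equations thus have exactly one common solution $(\lambda,\Omega)$, and its first component $\lambda=(1-\eps/\sqrt s)\lopt$ is positive once $\sqrt s>\eps$. Inserting the expansion of $\lopt$ finishes the proof. \qed

\appendix
\section{Remaining proofs}\label{app}

\noindent{\bf Proof of Lemma \ref{lem:cohen}.}
Put $\Lambda=\lambda+\Omega$. By \eqref{balance}, the stationary probabilities at load $\Lambda$ are proportional to $w_k\Lambda^k$, where the $w_k\ge0$ do not depend on $\Lambda$ and $w_0=1$. Equation \eqref{cohen} reads $\lambda=\Lambda(1-D_F^R(s,\Lambda))$. By \eqref{flow} it forces $\lambda<s$, and it is equivalent to
\[
\sum_{k\ge0}\bigl(\min(k,s)-\lambda\bigr)\,w_k\,\Lambda^{k-\lambda}=0 .
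\]
For $\lambda<s$, the factor $\min(k,s)-\lambda$ has the same sign as the exponent $k-\lambda$. So every term is nondecreasing in $\Lambda$, and the term with $k=0$ is strictly increasing. The sum has at most one zero. \qed

\medskip
\noindent{\bf Agreement with the constants of \cite{jl}.}
Let $g=\phi/\Phi=1/M$, so that $g'=-g(\gamma+g)$, and put
\begin{equation}\label{h}
h_\infty=-\tfrac13\bigl(\gamma^3+(\gamma^2+2)g\bigr)g,\qquad
h=N(1)h_\infty-\bigl(\gamma N'(1)+N(1)F(1)g\bigr)g .
\end{equation}
For the rejection probability, $h$ is the function $h_{\infty,F}^R=h_\infty-(\gamma+g)gF(1)$ of \cite[(4.15)]{jl}. For the delay probability it is $h_{\infty,F}$ of \cite[(4.14)]{jl}, corrected as in the note below. Writing $\gamma^3+(\gamma^2+2)g=\gamma^2(\gamma+g)+2g$, we find
\[
\frac{h}{N(1)g'}=\frac{\gamma^2}{3}+\frac{N(1)g\,\bigl(\frac23+F(1)\bigr)+\gamma N'(1)}{N(1)g+\gamma N(1)} .
\]
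At $\gamma=\gamma_*$ we have $N(1)g=\eps$, and the right-hand side is $r_\bullet$. The coefficients of $s^{-1/2}$ in Theorems 7 and 8 of \cite{jl} are $-h/(N(1)g')$ and $-\eps\gamma_*-h^R_{\infty,F}/g'$, evaluated at $\gamma_*$. They are thus $-r_\bullet$ and $-\eps\gamma_*-r_\bullet$, as in \eqref{gammas}.

\medskip
\noindent{\bf Note.}
As printed, \cite[(4.14)]{jl} omits the factor $g$ after $N(1)F(1)$ in \eqref{h}. The case $p_k=p\in(0,1)$, $k\ge s$, confirms that this is a misprint. There $D_F^R=(1-p)D_F$, so the expansions in \cite[Lemma 6]{jl} require $h_{\infty,F}^R=(1-p)h_{\infty,F}$. With $F(1)=p/(1-p)$ and $F'(1)=p/(1-p)^2$, formula \eqref{h} satisfies this identity, whereas the printed formula gives $(1-p)h_{\infty,F}=h_\infty-(\gamma+1)gF(1)$. The results of \cite{jl} for the rejection probability are not affected.

\end{document}
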